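\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Intermediate Hilbert complexes and Poincar\'e duality\\ without closed range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be an oriented riemannian manifold of dimension $n$. Bei proved that, if $d_{min}$ has closed range, the image of the minimal $L^2$-cohomology in the maximal one is the cohomology of a Hilbert complex lying between $d_{min}$ and $d_{max}$. We determine what happens without this hypothesis.
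\begin{enumerate}
\item For reduced cohomology such a complex always exists, up to taking a closure when the image is not closed.
\item For unreduced cohomology it exists if and only if an explicit bilinear estimate holds. The estimate holds on every bounded open subset of $\R^n$ and fails on a horoball of the hyperbolic plane.
\end{enumerate}
We also show that the complex in 1.\ can always be chosen self-dual if $n\equiv 2,3 \bmod 4$, and we find the exact obstruction in the other dimensions. The first two results hold for arbitrary pairs of Hilbert complexes.
\end{abstract}

\section*{Introduction}

On an incomplete riemannian manifold $(M,g)$, such as the regular part of a singular space, the de Rham complex usually has many closed extensions in $L^2$. All of them lie between $d_{min}$, the graph closure of $d$ on compactly supported forms, and $d_{max}$, the distributional extension; see Cheeger \cite{C} and Br\"uning and Lesch \cite{BL}. The Hodge star exchanges the two extreme choices, and in general neither satisfies Poincar\'e duality. This draws attention to the groups
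\begin{align*}
H^i_{2,m\to M}(M,g)&=\im\big(H^i_{2,min}(M,g)\to H^i_{2,max}(M,g)\big),\\
\overline H^i_{2,m\to M}(M,g)&=\im\big(\overline H^i_{2,min}(M,g)\to \overline H^i_{2,max}(M,g)\big),
\end{align*}
where the bar denotes reduced cohomology. Hunsicker and Mazzeo \cite{HM} studied them on manifolds with edges, and Bei \cite{B1} studied them in general.

Bei proved that the reduced groups satisfy Poincar\'e duality when they are finite dimensional \cite[Theorems 1 and 3]{B1}. He also proved that, \emph{if every $d_{min,i}$ has closed range}, the unreduced groups are the cohomology of an intermediate Hilbert complex, and hence satisfy a Hodge theorem \cite[Theorems 2 and 4, Corollary 1]{B1}. Under the same hypothesis he later constructed a self-dual complex with the largest possible cohomology, $\ker d_{max}/\ran d_{min}$ \cite{B2}. As far as we know, these are the most general results available. The hypothesis is restrictive, since it already fails on $\R^n$ and on some bounded planar domains. We therefore ask:
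\begin{itemize}
\item On an arbitrary manifold, are the above groups the cohomology of a Hilbert complex between $d_{min}$ and $d_{max}$? Can this complex be compatible with the Hodge star?
\end{itemize}
We answer the first question for both sequences of groups, and the second for the reduced groups.

\medskip
The first section deals with an arbitrary pair of Hilbert complexes $D\subseteq L$ on spaces $H_i$. For reduced cohomology no hypothesis is needed.

\begin{main}
There is a Hilbert complex $P$ with $D\subseteq P\subseteq L$ such that, for every $i$, the map $\overline H^i(D)\to\overline H^i(P)$ has dense range and the map $\overline H^i(P)\to\overline H^i(L)$ is injective. In particular
$\overline H^i(P)=\im(\overline H^i(D)\to\overline H^i(L))$ whenever this image is closed, for instance when it is finite dimensional.
\end{main}

An example shows that ``has dense range'' cannot be improved to ``is onto''. For unreduced cohomology we replace the closed range hypothesis by a necessary and sufficient condition.

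\begin{main}
There is a Hilbert complex $P$ with $D\subseteq P\subseteq L$ and $H^i(P)=\im(H^i(D)\to H^i(L))$ for every $i$ if and only if there is $C>0$ such that
\begin{multline}\label{est}
|\ip xy|\le C\Big[\big(\|D_ix\|+\dist(x,\ker L_i)\big)\|y\|\\
+\|x\|\big(\|L_{i-1}^*y\|+\dist(y,(\ker D_i)^\perp)\big)\Big]
\end{multline}
for all $i$, $x\in\dom(D_i)$ and $y\in\dom(L^*_{i-1})$.
\end{main}

The second section applies these results to the de Rham complex. We obtain a Hodge theorem and Poincar\'e duality for the reduced groups on every oriented riemannian manifold. We then settle the question of self-duality.

\begin{main}
Let $(M,g)$ be oriented, of dimension $n$, and let $D=d_{min}$, $L=d_{max}$. If $n\equiv2,3\bmod 4$, the complex in Theorem A can be chosen so that $P^*=\pm *P*$. If $n=4l$ or $n=4l+1$, this is possible if and only if the symmetric form
\[
\int_M du\wedge dv\ \text{ on }\dom(d_{max,2l-1}),\quad\text{respectively}\quad
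\int_M (du\wedge v+u\wedge dv)\ \text{ on }\dom(d_{max,2l}),
\]
has equal positive and negative indices, possibly both infinite.
\end{main}

The third section contains examples. The following two show that \eqref{est} reaches well beyond the closed range case, and that the unreduced statement is false without any hypothesis.

\begin{main}
Every bounded open subset of $\R^n$ carries an exact Hilbert complex between $d_{min}$ and $d_{max}$. On a horoball of the hyperbolic plane all the groups $H^i_{2,m\to M}$ vanish, but no Hilbert complex between $d_{min}$ and $d_{max}$ has finite dimensional cohomology.
\end{main}

Several tools come from elsewhere. The graph-norm decompositions are those of \cite{B1}. Cutting a complex down to the bottom of its spectrum is a familiar device in extended $L^2$-cohomology \cite{F}. Proposition \ref{opeq} is a variant of Ovchinnikov's results on operators between Hilbert couples \cite{O}; we prove it by the matrix completion method of Arveson and Parrott \cite{A,P}. Self-dual boundary conditions go back to Cheeger \cite{C} for conical singularities. See \cite{ALMP} for stratified spaces, and \cite{HKT} for the Lagrangian description of self-adjoint curl operators.

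\section{Hilbert Complexes}

Hilbert spaces are real and separable; this section also holds over $\mathbb C$. A Hilbert complex $D$ consists of closed densely defined operators $D_i:H_i\to H_{i+1}$ with $\ran D_i\subseteq\ker D_{i+1}$, where $H_i=0$ unless $0\le i\le n$. We set
\[
H^i(D)=\ker D_i/\ran D_{i-1},\qquad
\overline H^i(D)=\ker D_i/\overline{\ran D_{i-1}},
\]
and $\mathcal H^i(D)=\ker D_i\cap\ker D_{i-1}^*$. We use the following facts from \cite[\S2]{BL}. There is an orthogonal decomposition
\[
H_i=\mathcal H^i(D)\oplus\overline{\ran D_{i-1}}\oplus\overline{\ran D_i^*},
\]
and $\mathcal H^i(D)\cong\overline H^i(D)$ is the kernel of the self-adjoint Laplacian $D_i^*D_i+D_{i-1}D_{i-1}^*$. The complex is called Fredholm if all $H^i(D)$ are finite dimensional. In that case all ranges are closed, the Laplacians are Fredholm, and the dual complex $D^*$ is Fredholm.

Fix a pair $D\subseteq L$, meaning that each $L_i$ extends $D_i$. We give $\dom(L_i)$ the graph norm $\|\cdot\|_{\mathcal G}$. An \textbf{intermediate complex} is a Hilbert complex $P$ with $D\subseteq P\subseteq L$. It amounts to a family of graph-closed subspaces $\dom(D_i)\subseteq\dom(P_i)\subseteq\dom(L_i)$ with $L_i\dom(P_i)\subseteq\dom(P_{i+1})$.

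\begin{defi}
An intermediate complex $P$ \textbf{realizes the image} if, for all $i$, $H^i(D)\to H^i(P)$ is onto and $H^i(P)\to H^i(L)$ is injective. It \textbf{realizes the reduced image} if, for all $i$, $\overline H^i(D)\to\overline H^i(P)$ has dense range and $\overline H^i(P)\to\overline H^i(L)$ is injective.
\end{defi}

The first condition says that the inclusion identifies $H^i(P)$ with $\im(H^i(D)\to H^i(L))$, which is the meaning of the equality in Theorem B. Under the second, $\overline H^i(P)$ is identified with a subspace lying between $\im(\overline H^i(D)\to\overline H^i(L))$ and its closure. Thus Theorem A is the following statement.

\begin{teo}\label{red}
For every pair $D\subseteq L$, some intermediate complex realizes the reduced image.
\end{teo}

The proof needs two propositions.

\begin{prop}\label{dense}
An intermediate complex $P$ realizes the reduced image if and only if, for every $i$, both of the following subspaces are dense in $H_i$:
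\begin{gather}
\ker D_i+\ran P_{i-1}+\ran P_i^*,\label{d1}\\
\ker L_{i-1}^*+\ran P_{i-1}+\ran P_i^*.\label{d2}
\end{gather}
\end{prop}

\begin{proof}
Their orthogonal complements are $\mathcal H^i(P)\cap(\ker D_i)^\perp$ and $\mathcal H^i(P)\cap\overline{\ran L_{i-1}}$. The former is the orthogonal complement of the range of $\overline H^i(D)\to\overline H^i(P)$. The latter is the kernel of $\overline H^i(P)\to\overline H^i(L)$.
\end{proof}

Let $D'$ be intermediate and $u\in\dom(L_j)$. If $L_ju\notin\ran D'_j$, let $D'[u]$ be the intermediate complex obtained by adding $u$ to $\dom(D'_j)$ and $L_ju$ to $\dom(D'_{j+1})$. If $L_ju\in\ran D_j'$, put $D'[u]=D'$. In both cases $L_ju\in\ran D'[u]_j$. Moreover, if $L'$ is intermediate, $D'\subseteq L'$ and $u\in\dom(L'_j)$, then $D'[u]\subseteq L'$. A complex obtained from $D$ by finitely many such steps is called a \textbf{finite extension} of $D$.

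\begin{prop}\label{fin}
If $D'$ is a finite extension of $D$, then $\ker D'_i=\ker D_i+\ran D'_{i-1}$ for every $i$.
\end{prop}

\begin{proof}
Consider a step with $L_ju\notin\ran D'_j$. If $e\in\dom(D'_j)$ and $L_j(e+tu)=0$, then $t=0$. So the kernel in degree $j$ does not change. The kernel in degree $j+1$ becomes $\ker D'_{j+1}+\R L_ju$, and the other kernels do not change. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
The idea is to enlarge $D$ and $L^*$ in turn, so that more and more vectors are approximated in \eqref{d1} and \eqref{d2}. We construct complexes
\[
D=D^0\subseteq D^1\subseteq\dots\subseteq L^1\subseteq L^0=L,
\]
where $D^m$ is a finite extension of $D$, and $(L^m)^*$ is a finite extension of $L^*$ within the dual pair $L^*\subseteq D^*$.

List in a sequence all tasks consisting of a degree $i$, a vector $x$ in a fixed countable dense subset of $H_i$, a rational $\epsilon>0$, and one of the labels \eqref{d1}, \eqref{d2}. Step $m$ treats the $m$-th task.

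For the label \eqref{d1}, write $x=z+w$ with $z\in\ker D^m_i$ and $w\in\overline{\ran (D^m_i)^*}$. Choose $v$ with $\|(D^m_i)^*v-w\|<\epsilon$. Put $D^{m+1}=D^m$ and $(L^{m+1})^*=(L^m)^*[v]\subseteq (D^m)^*$. By Proposition \ref{fin}, $x$ is within $\epsilon$ of
\[
\ker D_i+\ran D^{m+1}_{i-1}+\ran(L_i^{m+1})^*.
\]

For the label \eqref{d2}, write $x=z+w$ with $z\in\ker(L^m_{i-1})^*$ and $w\in\overline{\ran L^m_{i-1}}$. Choose $u$ with $\|L^m_{i-1}u-w\|<\epsilon$. Put $D^{m+1}=D^m[u]$ and $L^{m+1}=L^m$. By Proposition \ref{fin} for the dual pair, $x$ is within $\epsilon$ of
\[
\ker L^*_{i-1}+\ran D^{m+1}_{i-1}+\ran(L_i^{m+1})^*.
\]

Let $\dom(P_i)$ be the graph closure of $\bigcup_m\dom(D_i^m)$. Then $P$ is an intermediate complex and $D^m\subseteq P\subseteq L^m$ for all $m$. Hence $\ran P_{i-1}\supseteq\ran D^m_{i-1}$ and $\ran P_i^*\supseteq\ran(L_i^m)^*$. So \eqref{d1} and \eqref{d2} are dense, and Proposition \ref{dense} applies.
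\end{proof}

We turn to the second main result of the section, which contains Theorem B.

\begin{teo}\label{unred}
For a pair $D\subseteq L$ the following are equivalent:
\begin{enumerate}
\item Some intermediate complex realizes the image.
\item The estimate \eqref{est} holds.
\item For every $i$ there are a bounded projection $\tau_i$ of $\dom(L_i)$ onto $\ker L_i$ and bounded operators $\kappa_i:\dom(D_i)\to\ker D_i$ and $h_i:\dom(D_i)\to\dom(L_{i-1})$ such that
\[
\tau_ix=\kappa_ix+L_{i-1}h_ix\qquad\text{for all }x\in\dom(D_i).
\]
\end{enumerate}
\end{teo}

To pass from an estimate to operators we use two classical results.
\begin{itemize}
\item Douglas's lemma \cite{Do}: for bounded operators, $\|fx\|\le C\|Ax\|$ for all $x$ implies $f=TA$ with $T$ bounded. Dually, $\|f^*y\|\le C\|B^*y\|$ for all $y$ implies $f=Bh$ with $h$ bounded.
\item Parrott's theorem \cite{P}: if three entries of a $2\times2$ operator matrix are given, and the complete row and the complete column have norm at most $c$, then the fourth entry can be chosen so that the matrix has norm at most $c$.
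\end{itemize}

\begin{prop}\label{opeq}
Let $f:X\to Y$, $A:X\to X'$ and $B:Y'\to Y$ be bounded operators between Hilbert spaces, and suppose that
\[
|\ip{fx}y|\le C\big(\|Ax\|\,\|y\|+\|x\|\,\|B^*y\|\big)\qquad(x\in X,\ y\in Y).
\]
Then $f=Bh+TA$ for some bounded operators $h:X\to Y'$ and $T:X'\to Y$.
\end{prop}

\begin{proof}
Rescale so that $\|A\|,\|B\|\le1$. For $k\ge0$, let $p_k$ and $q_k$ be the spectral projections of $|A|$ and $|B^*|$ for $(2^{-k-1},2^{-k}]$. By Douglas's lemma we may replace $A$ by $\sum2^{-k}p_k$ and $B$ by $\sum2^{-j}q_j$.

Let $p,q$ be the orthogonal projections onto the kernels of these two operators. The hypothesis gives $\|(fp)^*y\|\le C\|By\|$ and $\|qf(1-p)x\|\le C\|Ax\|$. So $fp$ and $qf(1-p)$ have the required form, and we may assume $p=q=0$.

Write $f_{jk}=q_jfp_k$. Apply the hypothesis to $x\in\bigoplus_{k\ge m}\ran p_k$ and $y=B^{-1}y'$ with $y'\in\bigoplus_{j\le m}\ran q_j$. Since $\|Ax\|\le2^{-m}\|x\|$ and $\|y\|\le2^m\|y'\|$, the block $(2^jf_{jk})_{j\le m\le k}$ has norm at most $2C$.

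Set $h_{jk}=2^jf_{jk}$ for $j\le k$. We choose $h_{jk}$ for $j>k$ by induction on $j-k$, so that the block $(h_{j'k'})_{j'\le j,\,k'\ge k}$ has norm at most $2C$. Parrott's theorem allows this, because deleting the last row or the first column of the block gives a block already treated. We obtain an operator $h$ with $\|h\|\le2C$. The same argument for $f^*$ gives $T$ with $\|T\|\le 2C$ and $T_{jk}=2^kf_{jk}$ for $j\ge k$.

The remainder $r=f-Bh-TA$ has entries $-2^{-k}T_{jk}$ for $j\le k$ and $-2^{-j}h_{jk}$ for $j>k$. Hence $r=Bh'+T'A$, where $h'$ has entries $2^jr_{jk}$ for $j\le k$, $T'$ has entries $2^kr_{jk}$ for $j>k$, and all other entries vanish. These entries have norm at most $2C\,2^{-|j-k|}$. Summing over the diagonals shows that $h'$ and $T'$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unred}]
We prove $1\Rightarrow2\Rightarrow3\Rightarrow1$. In the last implication we add to $D$ a primitive for each cocycle of $D$ that is exact in $L$. The operators $h_i$ supply primitives for the new cocycles that this creates, and a spectral cut-off keeps the domains closed.

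Write $E_i=\dom(D_i)$, $F_i=\dom(L_i)$, $Z_i=\ker D_i$ and $K_i=\ker L_i$. Let $\pi_Z,\pi_K$ be the orthogonal projections of $H_i$ onto $Z_i,K_i$. Then $\dist(y,Z_i^\perp)=\|\pi_Zy\|$, and
\[
\|(1-\pi_K)x\|_{\mathcal G}^2=\dist(x,K_i)^2+\|L_ix\|^2\qquad(x\in F_i).
\]

\medskip\noindent$1\Rightarrow2$.
Let $P$ realize the image. Injectivity in degree $i+1$ gives
\[
\dom(P_i)+K_i=L_i^{-1}(\ker P_{i+1}),
\]
which is closed in $F_i$. So $1-\pi_K$, restricted to $\dom(P_i)$, has closed range and kernel $\ker P_i$. If $x\in E_i$ and $p$ is its orthogonal projection onto $\ker P_i$, it follows that $\|x-p\|\le c\|(1-\pi_K)x\|_{\mathcal G}$.

By surjectivity in degree $i$ and the open mapping theorem, $p=z+P_{i-1}u$ with $z\in Z_i$ and $\|z\|+\|u\|\le c\|x\|$. Now \eqref{est} follows from
\[
\ip xy=\ip{x-p}y+\ip z{\pi_Zy}+\ip u{L_{i-1}^*y}.
\]

\medskip\noindent$2\Rightarrow3$.
Consider the bounded operators
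\[
f=\pi_K:E_i\to K_i,\qquad A=1-\pi_K:E_i\to F_i,\qquad B:Z_i\oplus F_{i-1}\to K_i,
\]
where $B(z,u)=z+L_{i-1}u$. For $y\in K_i$ we have $B^*y=(\pi_Zy,u_0)$, where $u_0\in F_{i-1}$ is defined by
\[
\ip{L_{i-1}u}y=\ip u{u_0}+\ip{L_{i-1}u}{L_{i-1}u_0}\qquad(u\in F_{i-1}).
\]
Thus $y_1=y-L_{i-1}u_0$ lies in $\dom(L^*_{i-1})$, and $L_{i-1}^*y_1=u_0$. Moreover $\|y_1\|\le2\|y\|$, and each of $\|y-y_1\|$, $\|u_0\|$, $\|\pi_Zy_1\|$ is at most $2\|B^*y\|$.

For $x\in E_i$, write $\ip{fx}y=\ip x{y_1}+\ip x{y-y_1}$ and apply \eqref{est} to the first term. This gives the hypothesis of Proposition \ref{opeq}. Hence
\[
\pi_Kx=\kappa_ix+L_{i-1}h_ix+T(1-\pi_K)x\qquad(x\in E_i),
\]
with $\kappa_i$, $h_i$ and $T:F_i\to K_i$ bounded. Take $\tau_i=\pi_K-T(1-\pi_K)$.

\medskip\noindent$3\Rightarrow1$.
In this part all norms, adjoints and orthogonal complements refer to the graph products. Put
\[
U_i=E_i\ominus Z_i,\qquad W_i=\ker\tau_i\cap L_i^{-1}(Z_{i+1}),\qquad a_i=1-\tau_i:U_i\to W_i.
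\]
Let $U_i^0$ and $W_i^0$ be the spectral subspaces of $a_i^*a_i$ and $a_ia_i^*$ for $[0,\frac14]$. Let $U_i^1$ and $W_i^1$ be their orthogonal complements in $U_i$ and $W_i$. Then $a_i$ maps $U_i^0$ into $W_i^0$ with norm at most $\frac12$, and maps $U_i^1$ isomorphically onto $W_i^1$. Define
\[
\dom(P_i)=E_i+W_i^0+h_{i+1}(U^0_{i+1}).
\]
We now omit the indices of the operators. By hypothesis
\begin{equation}\label{key}
Lhx=x-ax-\kappa x\qquad(x\in U_i).
\end{equation}
Together with $LW_i\subseteq Z_{i+1}$, this shows that $L\dom(P_i)\subseteq\dom(P_{i+1})$.

\emph{The domain is closed.} Write $u\in\dom(P_i)$ as
\[
u=z+x_0+x_1+w+hx,\qquad z\in Z_i,\ x_0\in U_i^0,\ x_1\in U^1_i,\ w\in W_i^0,\ x\in U^0_{i+1}.
\]
It suffices to bound the five components by a constant times $\|u\|$. By \eqref{key}, $Lu$ is congruent to $x-ax$ modulo $Z_{i+1}$. Since $x\perp Z_{i+1}$, we get
\begin{equation}\label{b1}
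\|Lu\|\ge\|x\|-\|ax\|\ge\tfrac12\|x\|.
\end{equation}
This bounds $x$, and hence $u'=u-hx$. Next,
\begin{equation}\label{b2}
(1-\tau)u'=(ax_0+w)+ax_1\in W_i^0\oplus W_i^1.
\end{equation}
This bounds $w'=ax_0+w$ and $x_1$. Finally, $u'-x_1-w'=z+x_0-ax_0$ has norm at least $\frac12\|z+x_0\|$. This bounds $z$ and $x_0$, and then $w$. So $P$ is an intermediate complex.

\emph{The map $H^i(D)\to H^i(P)$ is onto.} Suppose that $Lu=0$, with $u$ as above. By \eqref{b1}, $x=0$. Since $(1-\tau)u=0$, \eqref{b2} gives $x_1=0$ and $w=-ax_0$. By \eqref{key},
\[
u=z+x_0-ax_0=(z+\kappa x_0)+Lhx_0\in Z_i+\ran P_{i-1}.
\]

\emph{The map $H^i(P)\to H^i(L)$ is injective.} By the previous step it suffices to show that $Z_i\cap\ran L_{i-1}\subseteq\ran P_{i-1}$. Let $Lv\in Z_i$. Then $(1-\tau)v\in W_{i-1}$, so $(1-\tau)v=w+ax_1$ with $w\in W^0_{i-1}$ and $x_1\in U^1_{i-1}$. Therefore $Lv=L(w+x_1)\in\ran P_{i-1}$.
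\end{proof}

If $\ran D_i$ is closed, every $x\in\dom(D_i)$ splits as $z+x'$ with $z\in\ker D_i$, $\|z\|\le\|x\|$ and $\|x'\|\le c\|D_ix\|$. This gives \eqref{est} at once, so Theorem \ref{unred} contains the existence statement of \cite[Theorem 2]{B1}. It also has the following consequence, which for two-term complexes is Vishik's criterion for an invertible realization \cite{V}.

\begin{cor}\label{exact}
There is an exact intermediate complex if and only if there is $C>0$ such that, for all $i$, $x\in\dom(D_i)$ and $y\in\dom(L_{i-1}^*)$,
\[
|\ip xy|\le C\big(\|D_ix\|\,\|y\|+\|x\|\,\|L^*_{i-1}y\|\big).
\]
\end{cor}

\begin{proof}
If $P$ is exact, its ranges are closed. So $x=P_{i-1}u+x'$ with $\|u\|\le c\|x\|$ and $\|x'\|\le c\|D_ix\|$, and the inequality follows.

Conversely, the inequality implies \eqref{est}. For $z\in\ker D_i$ it gives $|\ip zy|\le C\|z\|\|L_{i-1}^*y\|$, so $z\in\ran L_{i-1}$ by the Hahn--Banach theorem. Thus the image is zero, and a complex realizing it is exact.
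\end{proof}

\section{Geometric Applications}

Let $(M,g)$ be an oriented riemannian manifold of dimension $n\ge1$, without boundary. We take $H_i=L^2\Omega^i(M,g)$, with real coefficients, and $D=d_{min}$, $L=d_{max}$. Intermediate complexes are called \textbf{closed extensions}, as in \cite{B1}.

For $u\in\dom(L_j)$ and $v\in\dom(L_{n-1-j})$ set
\[
b(u,v)=\int_M\big(du\wedge v+(-1)^ju\wedge dv\big).
\]
This pairing is continuous in the graph norms, and $b(v,u)=(-1)^{j(n-1-j)}b(u,v)$. For a closed extension $P$, let $\dom(P^\dagger_{n-1-j})$ be the $b$-orthogonal of $\dom(P_j)$. By the definition of the adjoint,
\begin{equation}\label{star}
\dom(P_j^*)=*\dom(P^\dagger_{n-1-j}),\qquad P_j^*\,*=\pm*P^\dagger_{n-1-j}.
\end{equation}
So $P^\dagger$ is a closed extension. The operation $\dagger$ is an involution which reverses inclusions, and $D^\dagger=L$. We call $P$ \textbf{self-dual} if $P^\dagger=P$.

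\subsection{A Hodge theorem and duality for reduced $L^2$-cohomology}

\begin{teo}\label{hodge}
On every $(M,g)$ the following hold.
\begin{enumerate}
\item There is a closed extension whose Laplacians are self-adjoint extensions of $\Delta_i:\Omega^i_c(M)\to\Omega_c^i(M)$ with kernels isomorphic to the closures of $\overline H^i_{2,m\to M}(M,g)$ in $\overline H^i_{2,max}(M,g)$.
\item $\overline H^i_{2,m\to M}(M,g)$ and $\overline H^{n-i}_{2,m\to M}(M,g)$ are isometrically isomorphic.
\end{enumerate}
\end{teo}

\begin{proof}
Take $P$ as in Theorem \ref{red}. Its Laplacians extend $\Delta_i$, because $D\subseteq P$ and $L^*\subseteq P^*$. The map $\mathcal H^i(P)\to\overline H^i(L)$ is injective, with range dense in the closure of $\overline H^i_{2,m\to M}$. Its polar decomposition gives the first isomorphism.

Let $\pi_i:\mathcal H^i(D)\to\mathcal H^i(L)$ be the orthogonal projection. As in \cite{B1}, $\overline H^i_{2,m\to M}$ is identified with $\ran\pi_i$, and $\pi_i^*$ is the projection in the opposite direction. The Hodge star exchanges $\mathcal H(D)$ and $\mathcal H(L)$, so it maps $\ran\pi_i^*$ onto $\ran\pi_{n-i}$. The partial isometry in the polar decomposition of $\pi_i$ maps $\ran\pi_i^*=\ran|\pi_i|$ isometrically onto $\ran\pi_i$.
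\end{proof}

\subsection{The unreduced $L^2$-cohomology}

\begin{teo}\label{geo}
Some closed extension $P$ realizes the groups $H^i_{2,m\to M}(M,g)$ if and only if there is $C>0$ such that
\begin{multline}\label{gest}
\Big|\int_M\alpha\wedge\beta\Big|\le C\Big[\big(\|d\alpha\|+\dist(\alpha,\ker d_{max})\big)\|\beta\|\\
+\|\alpha\|\big(\|d\beta\|+\dist(\beta,\ran d_{max})\big)\Big]
\end{multline}
for all $i$, $\alpha\in\Omega^i_c(M)$ and $\beta\in\Omega_c^{n-i}(M)$.

If moreover these groups are finite dimensional, then $P$ is a Fredholm complex with Poincar\'e duality, and $H^i_{2,m\to M}(M,g)=\overline H^i_{2,m\to M}(M,g)$.
\end{teo}

\begin{proof}
Put $x=\alpha$ and $y=*\beta$ in \eqref{est}. Compactly supported forms are a core for $D_i$ and for $L_{i-1}^*$, and $(\ker D_i)^\perp=*\overline{\ran L_{n-1-i}}$ by \eqref{star}. So \eqref{est} and \eqref{gest} are equivalent, and Theorem \ref{unred} gives the first assertion.

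Suppose that $b_i=\dim H^i_{2,m\to M}$ is finite for all $i$. Then $P$ is Fredholm. By \eqref{star}, so is $P^\dagger$, and $\dim H^i(P^\dagger)=b_{n-i}$. The map $H^i(D)\to H^i(L)$ factors through $H^i(P^\dagger)$, so $b_i\le b_{n-i}$ for every $i$. Hence $b_i=b_{n-i}$, and $H^i(D)\to H^i(P^\dagger)$ is onto.

Finally, let $z\in\ker D_i\cap\overline{\ran L_{i-1}}$. Then $\int z\wedge z'=0$ for $z'\in\ker D_{n-i}$ and for $z'\in\ran P^\dagger_{n-1-i}$. These two spaces span $\ker P^\dagger_{n-i}=*\ker P_{i-1}^*$. Therefore $z\in\ran P_{i-1}\subseteq\ran L_{i-1}$, and the two images coincide.
\end{proof}

\subsection{Self-dual extensions and the $L^2$-signature}

The positive (negative) index of a symmetric form is the supremum, in $\mathbb N\cup\{\infty\}$, of the dimensions of the subspaces on which it is positive (negative) definite.

\begin{defi}
If $n=4l$, we call $(M,g)$ \textbf{balanced} when $q(u,v)=\int_Mdu\wedge dv$ has equal indices on $\dom(L_{2l-1})$. If $n=4l+1$, we call it balanced when $b$ has equal indices on $\dom(L_{2l})$. If $n\equiv2,3\bmod4$, every $(M,g)$ is called balanced.
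\end{defi}

The next statement is Theorem C.

\begin{teo}\label{sd}
Some self-dual closed extension realizes the reduced image if and only if $(M,g)$ is balanced.
\end{teo}

We adapt the proof of Theorem \ref{red}. Call $D'$ \textbf{admissible} if it is a finite extension of $D$ and $D'\subseteq L'$, where from now on $L'=(D')^\dagger$. Call $u\in\dom(L'_j)$ \textbf{null} if
\[
b(u,u)=0\ \text{ when }n=2j+1,\qquad\int_Mdu\wedge du=0\ \text{ when }n=2j+2,
\]
with no condition in the other degrees. By skew-symmetry, the condition is automatic unless $(n,j)=(4l+1,2l)$ or $(n,j)=(4l,2l-1)$.

If $u$ is null, then $D'[u]$ is admissible. Indeed, $u$ and $du$ are $b$-orthogonal to the domains of $D'$, and their pairings with each other vanish whenever they are defined. Also, \eqref{star} gives $(\ran D'_j)^\perp=*\ker L'_{n-1-j}$, so
\begin{equation}\label{pair}
du\notin\overline{\ran D_j'}\ \Longrightarrow\ b(u,v)\neq0\ \text{ for some }v\in\ker L'_{n-1-j}.
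\end{equation}
Let $S_i(D')$ be the closure of $\ker D_i+\ran D'_{i-1}+*\ran D'_{n-1-i}$.

\begin{prop}\label{step}
Let $D'$ be admissible. If $n=4l$, assume that $q$ has equal indices on $\dom(L'_{2l-1})$. For every $x\in H_i\setminus S_i(D')$ there is a null $u\in\dom(L'_{n-1-i})$ such that
\[
\dist(x,S_i(D'[u]))\le\tfrac34\dist(x,S_i(D')),
\]
and $D'[u]$ satisfies the same assumptions.
\end{prop}

\begin{proof}
Put $j=n-1-i$ and $R=\overline{\ran L'_j}$. By Proposition \ref{fin}, $S_i(D')$ contains $\ker D'_i=(*R)^\perp$. So the component of $x$ orthogonal to $S_i(D')$ is $*y$, where $0\ne y\in R$ and $y\perp\ran D_j'$. It suffices to find a null $u$ with $\dist(*y,S_i(D'[u]))\le\frac34\|y\|$.

\emph{First case: $(n,j)$ is not of the form $(4l,2l-1)$, or $q$ vanishes on $\dom(L'_j)$.}
Choose $u\in\dom(L'_j)$ with $\|du-y\|\le\frac12\|y\|$. Then $du\notin\overline{\ran D'_j}$. The form $u$ is null except possibly when $(n,j)=(4l+1,2l)$. In that case take $v$ as in \eqref{pair}. Since $b(v,v)=0$ and $b(u,v)\ne0$, the form $u+tv$ is null for a suitable $t$, and it has the same differential; we use it in place of $u$. Now $*du\in S_i(D'[u])$, which gives the inequality.

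\emph{Second case: $(n,j)=(4l,2l-1)$, and $q\neq0$ on $\dom(L_j')$.}
Here $i=2l$, and $*$ is a self-adjoint involution of $H_i$. Let $G$ be its compression to $R$, so that $\int v\wedge v'=\ip{Gv}{v'}$ on $R$. Since the indices are equal and nonzero, $G$ has spectrum of both signs.

Write $y=y_++y_-$ according to the spectral subspaces of $G$ for $[0,\infty)$ and $(-\infty,0)$. Suppose that $\|y_+\|\ge\|y_-\|$; in the other case use $-G$ and exchange the roles of $y_+$ and $y_-$. Fix $\lambda<0$ in the spectrum of $G$. Let $v_+=(G-\lambda)^{-1}y_+$, computed in the nonnegative spectral subspace. For $0<\eta<|\lambda|/2$, choose $v_-$ in the spectral subspace for $(\lambda-\eta,\lambda+\eta)$ with
\[
\ip{Gv_-}{v_-}=-\ip{Gv_+}{v_+}.
\]
Then $\|v_-\|$ is bounded independently of $\eta$. So $v=v_++v_-$ satisfies $\ip{Gv}v=0$, and $(G-\lambda)v\to y_+$ as $\eta\to0$.

The quadratic form of $G$ is indefinite, so it takes both signs on every ball around $v$. By density it takes both signs on the intersection of that ball with $\ran L'_j$. This intersection is convex, so the form vanishes somewhere on it. Hence there is a null $u$ with
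\[
\|(G-\lambda)du-y_+\|\le\tfrac1{25}\|y\|.
\]
The space $S_i(D'[u])$ contains $du$, $*du$ and $(*R)^\perp$. Since $du-*G\,du\in(*R)^\perp$, it contains $*(G-\lambda)du$. Its distance from $*y$ is therefore at most $\|y_-\|+\frac1{25}\|y\|\le\frac34\|y\|$.

\emph{The indices remain equal when $n=4l$.}
In both cases $du\notin\overline{\ran D'_j}$, since otherwise $S_i$ would not change. The domain $\dom(L'_{2l-1})$ changes only if $j=2l-1$ or $j=2l$.

If $j=2l-1$, it is replaced by the $q$-orthogonal of the $q$-null vector $u$. This changes nothing if $u$ is in the radical of $q$, and otherwise lowers both indices by one.

If $j=2l$, it is replaced by the kernel of $b(u,\cdot)$. By \eqref{pair} this kernel has a complement spanned by a closed form, so the indices do not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sd}]
We first describe the middle degree when $n=4l+1$. On $2l$-forms we have $b(u,v)=\ip{*du}v+\ip u{*dv}$. The operator $*d_{min}$ is skew-symmetric, with adjoint $-*d_{max}$. Von Neumann's decomposition gives the graph-orthogonal sum
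\[
\dom(L_{2l})=\dom(D_{2l})\oplus N_+\oplus N_-,\qquad N_\pm=\{u:*du=\pm u\}.
\]
The three summands are $b$-orthogonal. The form $b$ vanishes on the first and equals $\pm$ the graph product on $N_\pm$. Hence its indices are $\dim N_\pm$. A closed isotropic subspace containing $\dom(D_{2l})$ is the sum of $\dom(D_{2l})$ and the graph of an isometry $V$ between closed subspaces of $N_+$ and $N_-$. It equals its own $b$-orthogonal exactly when $V$ maps all of $N_+$ onto $N_-$.

\medskip\noindent\emph{Necessity.}
For $n=4l+1$ this follows from the description just given. Let $n=4l$, and let $P$ be self-dual and realize the reduced image. Put $R=\overline{\ran L_{2l-1}}$ and $B=\overline{\ran P_{2l-1}}$, and let $G$ be the compression of $*$ to $R$. By density, the indices $n_\pm$ of $q$ are the dimensions of the positive and negative spectral subspaces of $G$.

Self-duality gives $\ker P_{2l}=(*B)^\perp$. So injectivity of $\overline H^{2l}(P)\to\overline H^{2l}(L)$ means that
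\[
B=R\cap(*B)^\perp=R\ominus\overline{GB}.
\]
In particular $B$ is isotropic and contains $\ker G$. Let $r=\dim(B\ominus\ker G)$. The positive and negative spectral projections are both injective on $B\ominus\ker G$, so $r\le\min(n_+,n_-)$. If one of the indices is finite, then $r$ is finite, and $R=B\oplus GB$ gives $n_++n_-=2r$. Hence $n_+=n_-$.

\medskip\noindent\emph{Sufficiency.}
Repeated use of Proposition \ref{step} brings any given vector within any given distance of $S_i$. Listing countably many such tasks as in the proof of Theorem \ref{red}, we obtain an increasing sequence of admissible complexes $D^m$ such that $\bigcup_mS_i(D^m)$ is dense in $H_i$ for each $i$.

When $n=4l+1$ we insert one further task for each element $y$ of a countable dense subset of $N_+$ or of $N_-$. Say $y\in N_+$; the other case is symmetric. The isometry $V$ of the current complex $D'$ has finite rank. So the orthogonal complements $N'_\pm\subseteq N_\pm$ of its domain and range have equal dimension, and they lie in $\dom(L'_{2l})$.

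Let $y'$ be the component of $y$ in $N'_+$. If $y'=0$ we do nothing. Otherwise choose $y''\in N'_-$ of the same norm. The forms $u_\pm=y'\pm y''$ are null, and $b(u_+,u_-)\ne0$. Since $b$ vanishes on $\dom(D'_{2l})+\ker L'_{2l}$, at least one of them, say $u$, satisfies $du\notin\ran D'_{2l}$. We pass to $D'[u]$, whose isometry has $y$ in its domain.

Let $T$ be the graph closure of the union of the $D^m$. By continuity of $b$ we have $T\subseteq T^\dagger$. If $n=4l+1$, the isometry of $T_{2l}$ has closed and dense domain and range, so $T_{2l}=T_{2l}^\dagger$. Define
\[
P_j=T_j\ \text{ if }2j<n-1,\qquad P_j=T_j^\dagger\ \text{ if }2j>n-1.
\]
If $n=4l+1$, put $P_{2l}=T_{2l}$. If $n=4l+3$, the form $b$ is alternating in degree $2l+1$. By Zorn's lemma, let $\dom(P_{2l+1})$ be a maximal isotropic subspace containing $\dom(T_{2l+1})$. It equals its $b$-orthogonal, so it is closed and contained in $\dom(T^\dagger_{2l+1})$.

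Thus $T_j\subseteq P_j\subseteq T_j^\dagger$ for all $j$. For each $j$ we have $P_j=T_j$ or $P_{j+1}=T^\dagger_{j+1}$, so $P$ is a complex. It is self-dual by construction. By \eqref{star}, $\ran P_i^*=*\ran P_{n-1-i}$, so \eqref{d1} is dense in every degree. The Hodge star maps \eqref{d1} in degree $n-i$ onto \eqref{d2} in degree $i$. Proposition \ref{dense} completes the proof.
\end{proof}

Recall from \cite{B1} that, if $n=4l$ and $\overline H^{2l}_{2,m\to M}(M,g)$ is finite dimensional, the $L^2$-signature $\sigma_2(M,g)$ is the signature of the wedge pairing on this group, computed on representatives in $\ker d_{min}$.

\begin{cor}
Let $(M,g)$ be balanced and let $P$ be as in Theorem \ref{sd}. Then the Hodge star maps $\mathcal H^i(P)$ onto $\mathcal H^{n-i}(P)$. If $\sigma_2(M,g)$ is defined, then
\[
\sigma_2(M,g)=\dim\{\omega\in\mathcal H^{2l}(P):*\omega=\omega\}-\dim\{\omega\in\mathcal H^{2l}(P):*\omega=-\omega\}.
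\]
\end{cor}

\begin{proof}
The first assertion follows from \eqref{star}. For the second, $\mathcal H^{2l}(P)\cong\overline H^{2l}_{2,m\to M}$, and the wedge pairing of $\ker P_{2l}$ with $\overline{\ran P_{2l-1}}$ vanishes. So the pairing may be computed on harmonic representatives, where it equals $\ip\omega{*\omega'}$.
\end{proof}

\section{Some Examples}

The first two subsections prove Theorem D.

\subsection{Bounded open subsets of $\R^n$}

\begin{prop}
Every bounded open set $U\subset\R^n$, with the Euclidean metric, has an exact closed extension.
\end{prop}

\begin{proof}
By Corollary \ref{exact} it suffices to prove that
\[
\Big|\int_U\alpha\wedge\beta\Big|\le C\big(\|d\alpha\|\,\|\beta\|+\|\alpha\|\,\|d\beta\|\big)
\]
for $\alpha\in\Omega_c^i(U)$ and $\beta\in\Omega_c^{n-i}(U)$. For $i=0$ and $i=n$ this follows from the Friedrichs inequality.

For $0<i<n$, embed a ball containing $\overline U$ isometrically in $S^n$ with a suitable metric, and extend the forms by zero. Since $H^i(S^n)=0$, the Hodge decomposition gives $\alpha=d\gamma+\alpha'$ with $\|\gamma\|\le c\|\alpha\|$ and $\|\alpha'\|\le c\|d\alpha\|$. The inequality follows from $\int d\gamma\wedge\beta=\pm\int\gamma\wedge d\beta$.
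\end{proof}

No regularity of $\partial U$ is used. If $U$ is a domain on which the Poincar\'e inequality fails in $H^1(U)$, then $d_{max,0}$ and $d_{min,n-1}$ do not have closed range, and the construction of \cite{B1} does not apply.

\subsection{A surface without Fredholm extensions}

\begin{teo}\label{horo}
Let $M=\{(s,t)\in\R^2:t>1\}$ with $g=t^{-2}(ds^2+dt^2)$.
\begin{enumerate}
\item $H^i_{2,m\to M}(M,g)=0$ for $i=0,1,2$.
\item No closed extension on $(M,g)$ is Fredholm.
\item For every closed connected oriented riemannian manifold $N$, the estimate \eqref{gest} fails on $M\times N$.
\end{enumerate}
So in every dimension $n\geq2$ there is a connected manifold on which no closed extension realizes the image.
\end{teo}

\begin{proof}
The $L^2$-norm of a $1$-form is the Euclidean one. Also $\|f\|^2=\int f^2t^{-2}\,ds\,dt$ and $\|f\,ds\wedge dt\|^2=\int f^2t^2\,ds\,dt$.

1. Hardy's inequality gives $\|f\|\le2\|df\|$ on $C_c^\infty(M)$. So $d_{min,0}$ is injective with closed range, and by duality $d_{max,1}$ is onto. This settles $i=0$ and $i=2$.

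If $\alpha\in\ker d_{min,1}$, its extension by zero is a closed $L^2$-form on $\R^2$. It therefore equals $df$ with $f\in H^1_{loc}(\R^2)$ and $f=0$ for $t<1$. Hardy's inequality on vertical lines gives $f\in L^2(M,g)$. Hence $\alpha\in\ran d_{max,0}$.

2. Choose $f_1,f_2\in C_c^\infty(\R^2)$ with
\[
\int_{t>0}df_1\wedge df_2=\int_\R f_1(s,0)\,\partial_sf_2(s,0)\,ds=1.
\]
Let $\chi(t)$ be smooth, equal to $0$ for $t\le2$ and to $1$ for $t\ge3$. For $\rho\geq1$ put $f_{j,\rho}(s,t)=f_j(s/\rho,t/\rho)$ and
\[
\alpha_\rho=\chi\,df_{1,\rho},\qquad\beta_\rho=\chi\,df_{2,\rho}\in\Omega^1_c(M).
\]
By scale invariance these forms are bounded in $L^2$. They tend to $0$ uniformly as $\rho\to\infty$, and hence weakly. On the strip $0<t<3$, the form $df_{j,\rho}$ has size $O(\rho^{-1})$ and is supported in a set of Euclidean area $O(\rho)$. Therefore
\begin{equation}\label{small}
\|d\alpha_\rho\|+\|d\beta_\rho\|+\|\alpha_\rho-df_{1,\rho}\|+\|\beta_\rho-df_{2,\rho}\|=O(\rho^{-1/2}),
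\end{equation}
and $\int_M\alpha_\rho\wedge\beta_\rho\to1$.

Suppose that $P$ is Fredholm. Then $\alpha_\rho=\eta_\rho+P_0\gamma_\rho+\alpha'_\rho$, where $\eta_\rho$ is the projection onto $\mathcal H^1(P)$, $\|\gamma_\rho\|\le c\|\alpha_\rho\|$ and $\|\alpha_\rho'\|\le c\|d\alpha_\rho\|$. Since $\mathcal H^1(P)$ is finite dimensional, $\eta_\rho\to0$ in norm. Hence
\[
\int\alpha_\rho\wedge\beta_\rho=\int(\eta_\rho+\alpha'_\rho)\wedge\beta_\rho-\int\gamma_\rho\,d\beta_\rho\longrightarrow0,
\]
a contradiction.

3. Insert $\alpha_\rho$ and $\beta_\rho\wedge\mathrm{vol}_N$ in \eqref{gest}. The forms $df_{1,\rho}$ and $df_{2,\rho}\wedge\mathrm{vol}_N$ lie in $\ran d_{max}$. So by \eqref{small} the right side tends to $0$, while the left side tends to the volume of $N$.
\end{proof}

\subsection{Manifolds which are not balanced}

On the half-line, $b(u,u)=-u(0)^2$, so the half-line is not balanced.

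For an example in dimension $4$, let $g_0$ be the complete Taub--NUT metric on $\R^4$. By Hitchin \cite[\S3.1]{Hi}, its $L^2$-harmonic $2$-forms are anti-self-dual, and there is a nonzero one, $d\theta$, with $\theta$ smooth. Every closed $L^2$ $2$-form is the sum of a harmonic form and an element of $\overline{d\Omega^1_c}$. So the wedge pairing is negative semidefinite on closed $L^2$ $2$-forms.

This last property is conformally invariant. Choose $g=e^{2\varphi}g_0$ with $e^{\varphi}$ decaying so fast that $\theta\in L^2\Omega^1(\R^4,g)$. Then $q\le0$ and $q(\theta,\theta)<0$, so $(\R^4,g)$ is not balanced.

\subsection{Dense range cannot be replaced by surjectivity}

\begin{prop}
There is a pair $D\subseteq L$ for which no intermediate complex $P$ makes $\overline H^1(D)\to\overline H^1(P)$ onto and $\overline H^1(P)\to\overline H^1(L)$ injective.
\end{prop}

\begin{proof}
Let $J$ be the disjoint union of intervals $J_k$ of length $k$, for $k\geq1$. Then $\ran d_{max}$ is dense in $L^2\Omega^1(J)=B_0\oplus R$, where $B_0=\overline{\ran d_{min}}$ and $R$ consists of the locally constant forms. Let $e\in R$ have integral $k^{-1/2}$ over $J_k$. By the trace inequality, the integrals of an element of $\ran d_{max}$ over the $J_k$ are square summable. So $e\notin\pi_R(\ran d_{max})$, where $\pi_R$ is the orthogonal projection onto $R$.

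Let $J'$ be a disjoint union of countably many unit intervals. Let $K:L^2\Omega^1(J)\to L^2(J')$ be a compact operator with kernel $B_0\oplus\R e$, whose values are locally constant functions. Put
\[
H_0=L^2(J),\qquad H_1=L^2\Omega^1(J)\oplus L^2(J'),\qquad H_2=L^2\Omega^1(J').
\]
Define $L_0u=(du,K\,du)$ and $L_1(\omega,f)=df$ on the maximal domains. Define $D_0,D_1$ by the same formulas on the minimal domains. Then $\ker D_1=L^2\Omega^1(J)\oplus0$.

For an intermediate $P$ we have
\[
\overline{\ran P_0}=\{(\omega,K\omega):\omega\in B_0\oplus B\},\qquad B=\overline{\pi_R(d\,\dom(P_0))}.
\]
The vector $(e,0)$ lies in $\ker D_1\cap\overline{\ran L_0}$, so injectivity forces $e\in B$. Since $e\notin\pi_R(d\,\dom(P_0))$, the space $B$ is infinite dimensional. Then $K|_B$ is compact of infinite rank, and
\[
\ker D_1+\overline{\ran P_0}=L^2\Omega^1(J)\oplus K(B)
\]
is not closed. It therefore differs from $\ker P_1$, and surjectivity fails.
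\end{proof}

\section{Final considerations}

The reduced and unreduced images behave differently once the closed range hypothesis is dropped. The reduced image can always be realized. The unreduced image may fail to be realized even when it is zero, and \eqref{est} decides exactly when this happens.

The complexes constructed here depend on choices, and their boundary conditions need not be local. Theorem \ref{sd} concerns reduced cohomology only, and does not assert that the self-dual complex has closed range. We leave the following question open:
\begin{itemize}
\item If $(M,g)$ is balanced, satisfies \eqref{gest}, and has finite dimensional groups $H^i_{2,m\to M}(M,g)$, can these groups be realized by a closed extension which is both Fredholm and self-dual?
\end{itemize}

\end{document}
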